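\documentclass[prd,aps,nofootinbib,eqsecnum,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-consistent gravitational particle production in loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gravitational particle production across the kinetic dominated bounce of loop quantum cosmology, keeping the backreaction of the particles at all times. Geometry and field modes evolve under one mean-field Hamiltonian constraint, with no momentum cutoff and no approximation to the mode equation. In the hybrid approach we prove that the solution exists, is unique and is nonsingular for any number of massless fields. For the standard critical density $\rho_c$ and up to three fields, we prove that there is exactly one bounce and that radiation domination follows it. For one spectator field the final radiation density lies between $0.012\rho_c/a^4$ and $0.51\rho_c/a^4$, and the particles dominate at most $2.2$ $e$-folds after the bounce. With the dressed metric mass, we prove the same qualitative behavior for sufficiently small $\rho_c$. The radiation era, previously found by extrapolating the test field description, is thus a property of self-consistent solutions.
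\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that an expanding Universe filled with ordinary matter began at a singularity, where the theory itself ceases to apply. Loop quantum cosmology (LQC) replaces this singularity by a bounce, which takes place when the energy density reaches a critical value $\rho_c\simeq0.41m_{\rm Pl}^4$~\cite{APS,AS}. In the most studied scenario the bounce is dominated by the kinetic energy of the inflaton. This energy then falls by about twelve orders of magnitude before inflation starts~\cite{Zhu}.

Quantum fields on this background are usually described by the dressed metric approach~\cite{AAN} or by the hybrid approach~\cite{hybrid}. For sharply peaked states the two differ only in the time dependent mass of the modes~\cite{masses}. In most applications the fields are treated as test fields. However, a time dependent geometry creates particles~\cite{Parker}, and this gravitational particle production (GPP) can be very efficient at a bounce~\cite{Quintin,Celani}.

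Graef, Ramos and Vicente~\cite{GRV} pointed out that GPP threatens the test field approximation in LQC. They found that a massless spectator field comes to dominate the Universe before inflation, provided the dressed metric approach is used beyond the regime in which it is justified. Their analysis relied on a P\"oschl-Teller approximation, on momentum cutoffs, and on a numerical solution in which the particle energy is added to the Friedmann equation. The estimates were extended to the hybrid and deformed algebra approaches in Ref.~\cite{VRG}. Recently, Ageeva and Stepanov~\cite{Ageeva} obtained exact sum rules and lower bounds for GPP in bouncing models, in terms of integrals over a given geometry.

Less is known when the geometry responds to the field. Backreaction on a bounce was studied in Refs.~\cite{Zago,bouncing}, and backreaction terms in the quantum Hamiltonian of the hybrid approach were derived in Refs.~\cite{fermions,ST}. Its size remains an open question in current work on modified LQC~\cite{Saeed}. Existence theorems are available for the semiclassical Einstein equation~\cite{PS,GS,MPS}, but they do not cover the LQC dynamics. We know of no proof that a self-consistent LQC solution with infinitely many modes passes through the bounce and becomes radiation dominated.

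In this work we give such a proof. In the hybrid approach it holds at the physical value of $\rho_c$, with explicit upper and lower bounds on the radiation. With the dressed metric mass it holds at weak coupling. There are two main steps. We first show that the backreacted system obeys the null energy condition with a definite margin, which controls the unknown geometry. We then show that every geometry controlled in this way is far from reflectionless, and so must create particles.

The paper has the following structure. Section~\ref{sec2} describes the background. In Sec.~\ref{sec3} we set up the coupled equations, prove that they have a solution and derive bounds on the Bogoliubov coefficients. The results for the two approaches are obtained in Sec.~\ref{sec4}, and Sec.~\ref{sec5} contains our conclusions.

\section{Background Model}
\label{sec2}

We consider the effective dynamics of spatially flat LQC~\cite{AS}. The Hubble parameter and the total energy density are
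\begin{equation}
H=\frac{\sin 2b}{6t_0},\qquad \rho=\rho_c\sin^2b ,
\end{equation}
where $t_0=(24\pi G\rho_c)^{-1/2}$. The connection variable $b$ has been rescaled to range over $(0,\pi)$, and $\{b,a^3\}=1/(2\rho_ct_0)$ for a cell of unit comoving volume. These relations imply
\begin{equation}
H^2=\frac{8\pi G}{3}\rho\left(1-\frac{\rho}{\rho_c}\right).
\end{equation}
The Universe contracts for $b>\pi/2$ and expands for $b<\pi/2$.

As in the analytical treatments of Refs.~\cite{GRV,VRG}, we neglect the inflaton potential during the production of particles. The inflaton momentum $p_\phi$ is then conserved. We normalize the scale factor by
\begin{equation}
\rho_\phi\equiv\frac{p_\phi^2}{2a^6}=\frac{\rho_c}{a^6},
\end{equation}
and measure times and lengths in units of $t_0$. Dots and primes denote derivatives with respect to cosmic time $t$ and conformal time $\eta$. In the absence of other fields,
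\begin{equation}
\label{test}
a=(1+t^2)^{1/6},\qquad \dot b=-a^{-6}.
\end{equation}

The rescaled modes of a massless minimally coupled scalar field, or of one graviton polarization, obey
\begin{equation}
\label{mode}
\chi_k''+\omega^2\chi_k=0,\qquad \omega^2=k^2+s .
\end{equation}
In the hybrid approach $s=-(4\pi G/3)a^2(\rho-3P)$, where $P$ is the pressure~\cite{masses,VRG}. Radiation drops out of this combination, so we take
\begin{equation}
\label{s}
s=\frac{4\pi Gp_\phi^2}{3a^4}=\frac{1}{9a^4}.
\end{equation}
In the dressed metric approach $s$ is replaced by $-a''/a$. On the solution~\eqref{test} this equals
\begin{equation}
\label{sd}
s_d=\frac{1}{9a^4}-\frac{4}{9a^{10}} .
\end{equation}
We use the hybrid mass until Sec.~\ref{secD}.

\section{Particle Production with Backreaction}
\label{sec3}

\subsection{Mean-field equations}

We couple $N$ such fields to the geometry by including the expectation value of their Hamiltonian in the constraint,
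\begin{align}
{\cal C}&=-\rho_ca^3\sin^2b+\frac{p_\phi^2}{2a^3}+\frac{N{\cal E}}{2\pi^2a},
\label{C}\\
{\cal E}&=\frac12\int_0^\infty dk\,k^2\left(|\chi_k'|^2+\omega^2|\chi_k|^2-\omega\right).
\label{E}
\end{align}
Here $\chi_k'$ is the momentum conjugate to $\chi_k$, and the last term in Eq.~\eqref{E} removes the instantaneous zero-point energy. Equations~\eqref{s}, \eqref{C} and \eqref{E} define our model. Hamiltonian formulations of this kind are standard in mean-field theory~\cite{Cooper}.

The backreaction depends on a single coupling,
\begin{equation}
\epsilon=288\,NG^2\rho_c ,
\end{equation}
which is $118.08\,N$ for $\rho_c=0.41m_{\rm Pl}^4$. The energy density of the particles is $\rho_p=\epsilon\rho_c{\cal E}/a^4$. The constraint and Hamilton's equations give Eq.~\eqref{mode} together with
\begin{align}
H&=\tfrac16\sin2b,
\label{eqH}\\
\sin^2b&=\frac1{a^6}+\frac{\epsilon\,{\cal E}}{a^4},
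\label{eqC}\\
\dot b&=-\frac1{a^6}-\frac{\epsilon}{3a^4}\left(2{\cal E}+sS\right),
\label{eqb}
\end{align}
where $S=\int_0^\infty dk\,k^2[|\chi_k|^2-1/(2\omega)]$. The mode equation implies
\begin{equation}
\label{balance}
{\cal E}'=\tfrac12s'S ,
\end{equation}
and so the constraint~\eqref{eqC} is preserved in time. The total pressure is given by $\rho+P=-2\rho_c\dot b$.

We define the instantaneous Bogoliubov coefficients by
\begin{equation}
\chi_k=\frac{\alpha+\beta}{\sqrt{2\omega}},\qquad
\chi_k'=-i\sqrt{\frac\omega2}\,(\alpha-\beta).
\end{equation}
They satisfy $|\alpha|^2-|\beta|^2=1$ and
\begin{equation}
\label{ab}
\alpha'=-i\omega\alpha+g\beta,\qquad \beta'=i\omega\beta+g\alpha,
\end{equation}
with $g=\omega'/(2\omega)$. We write $n=|\beta|^2=\sinh^2r$, with $r\ge0$, for the occupation number. Then
\begin{align}
{\cal E}&=\int_0^\infty dk\,k^2\omega\,n\ \ge0,
\label{En}\\
S&=\int_0^\infty dk\,\frac{k^2}{\omega}\left[n+{\rm Re}(\alpha\beta^*)\right].
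\label{Sn}
\end{align}
Thus $\rho_p$ is the usual energy density of the produced particles, with all momenta included.

The evolution starts in the contracting phase, at a time $\eta_i$ at which the scale factor has any value $a_i\ge10$. The fields are then in their instantaneous vacuum, $\alpha=1$ and $\beta=0$, so that $\sin b=a_i^{-3}$. None of the explicit bounds below depends on $a_i$.

\subsection{Existence of the solution}
\label{secE}

We regard $b'$ as the unknown. A continuous trial function $b'$ determines $a$ through $(1/a)'=-\frac16\sin2b$, and hence determines the modes. Equation~\eqref{eqb} then becomes a fixed point equation $b'=\Phi[b]$.

Consider a finite interval on which $a$ stays between two positive constants. Let $M=\int_{\eta_i}^\eta|b'|$ and $\langle k\rangle=\sqrt{1+k^2}$, and define
\begin{equation}
\label{f}
f\equiv\frac g\omega=-\frac{\sin2b}{54\,a^3\omega^3}.
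\end{equation}
With constants independent of $M$, we have $g=O(\langle k\rangle^{-2})$, $f=O(\langle k\rangle^{-3})$ and $\int|f'|=O((1+M)\langle k\rangle^{-3})$.

Let $\Theta=\int_{\eta_i}^\eta\omega$, $\hat\alpha=\alpha e^{i\Theta}$ and $\hat\beta=\beta e^{-i\Theta}$. These obey $\hat\alpha'=ge^{2i\Theta}\hat\beta$ and $\hat\beta'=ge^{-2i\Theta}\hat\alpha$, so both are bounded uniformly in $k$. One integration by parts gives
\begin{equation}
\label{parts}
\hat\beta=\frac i2\left[f\hat\alpha e^{-2i\Theta}\right]_{\eta_i}^{\eta}
-\frac i2\int_{\eta_i}^\eta\left(f'\hat\alpha e^{-2i\Theta}+fg\hat\beta\right).
\end{equation}
Hence $\beta=O((1+M)\langle k\rangle^{-3})$. The integrals~\eqref{En} and \eqref{Sn} converge absolutely and are continuous in time. Since $n\le C|\beta|$, we also have
\begin{equation}
\label{linear}
|S|\le C(1+M).
\end{equation}

Now take two trial functions with bounded $M$. Denote differences by $\Delta$, and let $D=\int_{\eta_i}^\eta|\Delta b'|$. Then $\Delta a$, $\Delta b$ and $\Delta\Theta$ are $O(D)$, uniformly in $k$, and $\Delta g=O(D\langle k\rangle^{-2})$. Both $\Delta f$ and $\int|\Delta f'|$ are $O(D\langle k\rangle^{-3})$. Gronwall's inequality shows that $\Delta\hat\alpha$ and $\Delta\hat\beta$ are $O(D)$, and Eq.~\eqref{parts} improves the second estimate to $O(D\langle k\rangle^{-3})$. Therefore
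\begin{equation}
\label{volterra}
|\Delta\Phi(\eta)|\le C\int_{\eta_i}^\eta|\Delta b'| .
\end{equation}
By the contraction mapping theorem, any solution has a unique continuation over a short further interval.

Along a solution, Eqs.~\eqref{eqH}, \eqref{eqC} and \eqref{En} give
\begin{equation}
\label{apriori}
a^{-3}\le\sin b\le1,\qquad |H|\le\tfrac16,\qquad \epsilon{\cal E}\le a^4 .
\end{equation}
On a finite interval of cosmic time, $a$ and ${\cal E}$ are thus bounded and $a\ge1$. Equations~\eqref{eqb} and \eqref{linear} then give $|b'|\le C(1+\int|b'|)$, so $b'$ is bounded as well and the solution can be continued.

We conclude that \emph{for every $\epsilon>0$ there is a unique solution for all later cosmic times, and it obeys $a\ge1$ and $0<b<\pi$.}

\subsection{Bounds on the Bogoliubov coefficients}
\label{secB}

Equation~\eqref{ab} gives $|r'|\le|g|=\frac12|(\ln\omega)'|$, a bound of the type studied in Refs.~\cite{Visser,BV}. It is too weak at large $k$, where we pass to the next adiabatic basis~\cite{Berry}. For $|f|<1$, let $\tanh2\sigma=f$ and
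\begin{align}
\check\alpha&=\alpha\cosh\sigma+i\beta\sinh\sigma,\nonumber\\
\check\beta&=\beta\cosh\sigma-i\alpha\sinh\sigma .
\end{align}
Then $|\check\alpha|^2-|\check\beta|^2=1$ and
\begin{equation}
\check\beta'=i\omega\sqrt{1-f^2}\,\check\beta-i\sigma'\check\alpha .
\end{equation}
The quantity ${\rm arcsinh}|\check\beta|$ therefore changes at a rate of at most $|\sigma'|$. It differs from $r$ by at most $|\sigma|$. For $\eta>\eta_0$ it follows that
\begin{equation}
\label{var}
r(\eta)\le r(\eta_0)+|\sigma(\eta_0)|+\int_{\eta_0}^\eta|\sigma'|+|\sigma(\eta)| .
\end{equation}
The last three terms are the total variation of $\sigma$, extended by zero outside $[\eta_0,\eta]$.

Suppose now that $b$ decreases on $[\eta_i,\eta]$. Let $a_m$ be the least value of $a$ on this interval, $\omega_m$ the corresponding frequency, and $X_m=a_m^{-6}$. Set $j=1$ if $b(\eta)\ge\pi/2$, and $j=2$ otherwise. The frequency rises to $\omega_m$ from a value above $k$, and then can only fall. Hence
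\begin{equation}
\label{IR}
e^{2r}\le\frac{\omega_m^2}{k\,\omega}.
\end{equation}

For $k\ge1$, write $54|f|=uv$, with $u=(a\omega)^{-3}$ and $v=|\sin2b|$. Since $s\le k^2$, the factor $u$ is a decreasing function of $a$, and $u\le\sqrt{X_m}/k^3$. During the contraction $u$ increases. The factor $v$, extended by zero, rises once and falls once, by at most $1$. The total decrease of $uv$ is thus at most $\max u$, and its total increase is the same. Reversing time gives the same bound during the expansion.

The total variation of $f$ is therefore at most $2j\sqrt{X_m}/(54k^3)$. Using $|f|\le1/54$ in Eq.~\eqref{var}, we obtain
\begin{equation}
\label{UV}
r\le\frac{j\sqrt{X_m}}{53\,k^3},\qquad k\ge1 .
\end{equation}
This estimate requires only that $b$ decrease, and does not depend on how fast it does so.

\subsection{A lower bound from scattering theory}
\label{secS}

Let $U(\eta)$ be real, bounded and integrable, and let $-\kappa^2$ be the bottom of the spectrum of $-\partial_\eta^2-U$. Consider the solution of $\chi''+(k^2+U)\chi=0$ that behaves as $e^{-ik\eta}$ in the past. In the future it behaves as $\tilde\alpha e^{-ik\eta}+\tilde\beta e^{ik\eta}$. We will bound $\tilde\beta$ from below by using the Green function ${\cal G}(z)$ of $-\partial_\eta^2-U-z$, with both arguments at $\eta=0$. The method is that of the xi function of Gesztesy and Simon~\cite{xi}, whose relation to reflection coefficients was developed in Ref.~\cite{GHS}.

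The function ${\cal G}$ maps the upper half plane into itself. Thus $\xi(\lambda)=\pi^{-1}\arg{\cal G}(\lambda+i0)$ lies in $[0,1]$, and it vanishes for $\lambda<-\kappa^2$. Let $\psi$ be the value at $\eta=0$ of the solution that behaves as $e^{ik\eta}$ in the future. Then
\begin{equation}
{\cal G}(k^2+i0)=\frac{i|\psi|^2}{2k}
\left(1+\frac{\tilde\beta}{\tilde\alpha}\frac{\psi}{\psi^*}\right),
\end{equation}
so that $\pi|\xi-\frac12|\le\arcsin|\tilde\beta/\tilde\alpha|=\arctan|\tilde\beta|$.

We subtract the Herglotz representation of the logarithm of the free Green function from that of $\ln{\cal G}$. For $\mu>\kappa$ this gives
\begin{equation}
\ln[2\mu{\cal G}(-\mu^2)]=\int_{-\kappa^2}^0\frac{\xi\,d\lambda}{\lambda+\mu^2}
+\int_0^\infty\frac{\xi-\frac12}{\lambda+\mu^2}\,d\lambda .
\end{equation}
The integrals converge because $\tilde\beta=O(1/k)$. There is no additive constant, since both sides vanish as $\mu\to\infty$. It follows that
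\begin{equation}
\label{xibound}
-J\le\ln[2\mu{\cal G}(-\mu^2)]\le J-\ln\left(1-\frac{\kappa^2}{\mu^2}\right),
\end{equation}
where
\begin{equation}
J=\frac2\pi\int_0^\infty dk\,\frac{k\arctan|\tilde\beta|}{k^2+\mu^2}.
\end{equation}
On the other hand, two applications of the resolvent identity give
\begin{equation}
\label{born}
2\mu{\cal G}(-\mu^2)=1+\frac1{2\mu}\int d\eta\,Ue^{-2\mu|\eta|}+R .
\end{equation}
The remainder $R$ is $2\mu$ times the expectation value of the positive resolvent in the vector $Ue^{-\mu|\eta|}/(2\mu)$. Hence
\begin{equation}
\label{R}
0\le R\le\frac{\sup U^2}{2\mu^2(\mu^2-\kappa^2)} .
\end{equation}

We will apply this with $U=s$ for $\eta>\eta_i$ and $U=0$ before, taking $\eta=0$ at the bounce. The solution that defines $\tilde\beta$ is then proportional to $\chi_k\cosh\delta+\chi_k^*\sinh\delta$, where $\delta=\frac12\ln[\omega(\eta_i)/k]$. Let $n_\infty$ be the final occupation number, and let $s_i=s(\eta_i)$. Since $\arctan\sinh x\le x$,
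\begin{equation}
\arctan|\tilde\beta|\le r(\infty)+\delta\le\sqrt{n_\infty}+\frac{s_i}{4k^2}.
\end{equation}
We use this for $k>k_1$, and the bound $\pi/2$ for $k<k_1$. The Cauchy-Schwarz inequality then gives, for any $k_1>0$,
\begin{equation}
\label{CS}
\frac\pi2\mu^2J\le\frac\pi4k_1^2+\sqrt{L\,{\cal E}_\infty}+\frac{s_iL}{4},
\end{equation}
where ${\cal E}_\infty=\int_0^\infty dk\,k^3n_\infty$ and $L=\frac12\ln(1+\mu^2/k_1^2)$.

\section{Results}
\label{sec4}

We now apply these bounds to the solution of Sec.~\ref{secE}. All the numbers below are values of elementary functions, rounded so as to preserve the inequalities.

\subsection{Hybrid approach}

\subsubsection{Bounce phase}

Initially ${\cal E}=S=0$, and so $\dot b<0$. Consider any interval starting at $\eta_i$ on which $b$ decreases. The integrand of $2{\cal E}+sS$ is at least $k^2$ times
\begin{equation}
p\sinh^2r-q\sinh r\cosh r,
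\end{equation}
where $q=s/\omega$ and $p=2\omega+q$. For $k\le3$ we minimize this expression over $r$. The minimum is
\begin{equation}
-\frac{q^2}{2(p+\sqrt{p^2-q^2})}\ge-\frac{s^2}{8\omega^3}.
\end{equation}
For $k\ge3$ we bound it below by $\frac12q(e^{-2r}-1)\ge-sr/k$ and use Eq.~\eqref{UV}. Together these give
\begin{equation}
\label{nec0}
2{\cal E}+sS\ge-\frac{s^2I}{8}-\frac{2s\sqrt{X_m}}{159},
\end{equation}
where
\begin{equation}
I=\int_0^3\frac{k^2dk}{\omega^3}={\rm arcsinh}(9a^2)-\frac{9a^2}{\sqrt{1+81a^4}} .
\end{equation}
We have $I<1.9$ at $a=1$ and $dI/d\ln a\le2$, so $I\le1.9\,a^{6/5}$. Since $a^{-6}\le X_m\le1$,
\begin{align}
\frac{a^2}{3}(2{\cal E}+sS)&\ge-\frac13\left(\frac{1.9}{648}+\frac2{1431}\right)X_m^{4/5}\nonumber\\
&\ge-\frac{X_m^{4/5}}{690}.
\end{align}
Equation~\eqref{eqb} then becomes
\begin{equation}
\label{nec}
\dot b\le-\left(1-\frac{\epsilon X_m^{4/5}}{690}\right)\frac1{a^6}.
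\end{equation}

From now on we take $\epsilon<690$, which allows $N\le5$ at the standard critical density. The right-hand side of Eq.~\eqref{nec} is then strictly negative, so $\dot b$ cannot have a first zero. Thus $b$ decreases forever, and Eq.~\eqref{nec} holds at all times. In particular $\rho+P>0$.

During the contraction $a\le a_i$, so $b$ reaches $\pi/2$ in a finite time. Afterwards $a$ increases. It cannot stay bounded, because Eq.~\eqref{nec} would then drive $b$ to zero in a finite time, contrary to Eq.~\eqref{apriori}. Therefore \emph{the Universe bounces exactly once and then expands without bound.}

Let $a_B$ be the scale factor at the bounce, and let $X=a_B^{-6}$. This is the fraction of $\rho_c$ carried there by the inflaton. At the bounce, Eq.~\eqref{IR} gives $n\le(\omega-k)^2/(4k\omega)$. With $k=\sqrt s\sinh x$, the modes $k\le1$ contribute to ${\cal E}$ at most
\begin{equation}
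\frac{s^2}{16}\int_0^{{\rm arcsinh}(3a_B^2)}\!\!dx\,(1-e^{-4x})\le\frac{1.569\,X}{1296}.
\end{equation}
Here we used that the integral is at most $1.569+2\ln a_B\le1.569\,a_B^2$.

For $k\ge1$ we have $\omega\sinh^2r\le1.055\,kr^2$. By Eq.~\eqref{UV} with $j=1$, these modes contribute at most $1.055X/5618$. Hence ${\cal E}\le0.0014X$ at the bounce, and the constraint gives
\begin{equation}
\label{X}
X+0.0014\,\epsilon X^{5/3}\ge1 .
\end{equation}
The resulting lower bounds $X_0$ on $X$ are listed in Table~\ref{tab}. For one field, the particles carry less than $14\%$ of the energy at the bounce.

\subsubsection{Expanding phase}

After the bounce $\omega$ decreases to $k$. The function $g$ is therefore integrable, and each $n$ has a limit $n_\infty$. Equations~\eqref{IR} and \eqref{UV} bound $k^2\omega n$ by an integrable function of $k$, uniformly in time. By dominated convergence, ${\cal E}\to{\cal E}_\infty$.

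Let $s_B\le1/9$ and $\omega_B$ be the values of $s$ and $\omega$ at the bounce. Equation~\eqref{IR} gives $n_\infty\le s_B^2/(4k^2\omega_B^2)$. Using this for $k\le1$ and Eq.~\eqref{UV} for $k\ge1$, we find
\begin{equation}
\label{upper}
{\cal E}_\infty\le\frac{\ln10}{648}+\frac{2.002}{53^2}<0.0043 .
\end{equation}

We also need ${\cal E}$ at finite times. The modes obey $e^{-2r}\le2\omega|\chi_k|^2\le e^{2r}$, so Eq.~\eqref{IR} implies
\begin{equation}
\frac{k}{2\omega_B^2}\le|\chi_k|^2\le\frac{\omega_B^2}{2k\omega^2}.
\end{equation}
Splitting the integral at $k=1$ again, we obtain $S\le C\ln(1/s)$ and
\begin{equation}
S\ge-\frac{s_B}4\ln\left(1+\frac1{s_B}\right)-\frac2{53}>-0.12 .
\end{equation}
Integrating Eq.~\eqref{balance} from the far future gives, throughout the expansion,
\begin{equation}
\label{finite}
{\cal E}\ge{\cal E}_\infty-0.06\,s={\cal E}_\infty-\frac1{150\,a^4}.
\end{equation}

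Finally, $a'=\frac13a^2\sin b\cos b$ is bounded, by Eq.~\eqref{eqC}. Conformal time therefore runs to infinity. At late times $b\to0$ and $a'\ge\cos b/(3a)$, so $\int s\,d\eta$ converges. The bounds of Sec.~\ref{secS} thus apply to the self-consistent geometry.

\subsubsection{Radiation dominated phase}

It remains to bound ${\cal E}_\infty$ from below. A positive mass term can create no particles at all, as happens for soliton potentials. But for such a potential Eq.~\eqref{xibound}, with $J=0$ and $\mu\to\infty$, requires $U(0)\le2\kappa^2$. We will show that the backreacted mass violates this condition by a definite amount.

We take $\epsilon\le360$. Since $X_m\le X$ and $X^{4/5}\le(1+4X)/5$, Eq.~\eqref{nec} gives
\begin{equation}
|\dot b|\ge\frac\theta{a^6},\qquad \theta=1-\frac{\epsilon(1+4X)}{3450}.
\end{equation}
Together with $a^{-3}\le\sin b$, this implies
\begin{equation}
\int U^2d\eta=\frac1{81}\int\frac{dt}{a^9}
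\le\frac1{81\theta}\int_0^\pi\sin b\,db=\frac2{81\theta}.
\end{equation}
The Lieb-Thirring inequality~\cite{LT} states that, for $U\ge0$, the negative eigenvalues $-\kappa_l^2$ of $-\partial_\eta^2-U$ satisfy $\sum_l\kappa_l^3\le\frac3{16}\int U^2$. Hence
\begin{equation}
\label{kappa}
\kappa^2\le\frac{\theta^{-2/3}}{36}<0.046 .
\end{equation}

Near the bounce we only need $|(1/a)'|=|H|\le1/6$. This gives $1/a\ge1/a_B-|\eta|/6$, and by Bernoulli's inequality
\begin{equation}
U(\eta)\ge\frac{X^{2/3}}9\left(1-\frac23a_B|\eta|\right).
\end{equation}
The inequality holds for all $\eta$, since its right-hand side is negative for $\eta\le\eta_i$. Equations~\eqref{born} and \eqref{R} then give
\begin{equation}
2\mu{\cal G}(-\mu^2)\ge1+\frac{X^{2/3}}{18\mu^2}\left(1-\frac{a_B}{3\mu}\right).
\end{equation}

We choose $\mu=10$. Equation~\eqref{X} gives $a_B<1.06$, so $\mu^2\ln(2\mu{\cal G})\ge0.964X^{2/3}/18$. Equation~\eqref{kappa} gives $-\mu^2\ln(1-\kappa^2/\mu^2)\le0.501\,\theta^{-2/3}/18$. From Eq.~\eqref{xibound},
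\begin{equation}
18\mu^2J\ge F\equiv0.964\,X^{2/3}-0.501\,\theta^{-2/3}.
\end{equation}
The function $F$ decreases with $\epsilon$ and is concave in $X$. Its minimum over $[X_0,1]$ is therefore attained at an end point. For each row of Table~\ref{tab} this end point is $X_0$, and the minimum is positive.

We now use Eq.~\eqref{CS} with $k_1=1/50$. Then $L<6.22$, and $s_i\le1/90000$. We obtain
\begin{equation}
\label{lower}
{\cal E}_\infty\ge\frac1{6.22}\left(\frac{\pi F}{36}-0.00034\right)^2 .
\end{equation}

\begin{table}[t]
\caption{Bounds for the self-consistent solution in the hybrid approach. The middle three columns hold for all couplings up to the listed $\epsilon$. The first and last columns refer to $\rho_c=0.41m_{\rm Pl}^4$. After the bounce, $\rho_p>\rho_\phi$ whenever $a\ge a_r$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N$ & $\epsilon\le$ & $X_0$ & $F\ge$ & ${\cal E}_\infty>$ & $a_r$\\
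\hline
1 & 120 & 0.867 & 0.315 & $1.1\times10^{-4}$ & 9\\
2 & 240 & 0.778 & 0.188 & $4\times10^{-5}$ & 11\\
3 & 360 & 0.713 & 0.063 & $4\times10^{-6}$ & 27
\end{tabular}
\end{ruledtabular}
\end{table}

Since ${\cal E}_\infty>0$ and $sS\to0$, Eqs.~\eqref{eqC} and \eqref{eqb} show that $P/\rho\to1/3$. Moreover, Eq.~\eqref{finite} gives
\begin{equation}
\frac{\rho_p}{\rho_\phi}=\epsilon a^2{\cal E}\ge\epsilon a^2\left({\cal E}_\infty-\frac1{150a^4}\right),
\end{equation}
which exceeds $1$ for all $a\ge a_r$, with $a_r$ as in Table~\ref{tab}.

This is our main result. \emph{For $\rho_c=0.41m_{\rm Pl}^4$ and $N\le3$, the self-consistent solution bounces once, and the produced particles dominate the energy density permanently from $a=a_r$ onward.} For a single spectator field,
\begin{equation}
0.012\,\rho_c<\lim_{t\to\infty}a^4\rho_p<0.51\,\rho_c ,
\end{equation}
and domination is reached at most $\ln9<2.2$ $e$-folds after the bounce.

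The case $N=2$ describes the two graviton polarizations, so a spectator field is not needed for the conclusion. The case $N=3$ describes the spectator and the gravitons together. At $a=a_r$ the ratio $\rho_\phi/\rho_c$ still exceeds $10^{-6}$, $5\times10^{-7}$ and $2\times10^{-9}$ for $N=1,2,3$. These values lie far above the inflationary scale of about $10^{-12}$, which is consistent with our neglect of the potential.

\subsection{Dressed metric approach}
\label{secD}

We now replace $s$ by the function $s_d(a)$ of Eq.~\eqref{sd}. It is negative near the bounce, where the long modes have no instantaneous ground state. In the last term of Eq.~\eqref{E} we therefore subtract a reference frequency $\varpi_k(a)$, defined for $a\ge0.95$. It is equal to $\sqrt{k^2+s_d}$ whenever $k\ge1$ or $a\ge2$. Elsewhere it is any positive interpolation that is smooth in $a$, uniformly in $k$. Equations~\eqref{eqH} and \eqref{eqC} are unchanged, and $6\dot b$ is the derivative of the right-hand side of Eq.~\eqref{eqC} with respect to $\ln a$, at fixed modes.

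\subsubsection{Test field limit}

For $\epsilon=0$ the background is given by Eq.~\eqref{test}, and the modes obey the exact dressed metric equation. We apply Sec.~\ref{secS} with $s_d$ in place of $s$. At the bounce $s_d=-1/3$, and
\begin{equation}
|s_d'|=\tfrac49|H|\,a^{-3}|10a^{-6}-1|\le\tfrac23 .
\end{equation}
Thus $U\le-\frac13(1-2|\eta|)$ for all $\eta$. Also $-1/3\le U\le1/9$, so $\kappa^2\le1/9$.

For $\mu=10$, Eqs.~\eqref{born} and \eqref{R} give $2\mu{\cal G}\le1-0.149/\mu^2$. The left inequality in Eq.~\eqref{xibound} then implies $\mu^2J\ge0.149$. Equation~\eqref{CS} with $k_1=0.15$, for which $L<4.2$, gives
\begin{equation}
\label{dtest}
{\cal E}_\infty>0.011 .
\end{equation}

\subsubsection{Including the backreaction}

Fix $a_i$ and $\varpi_k$. The estimates of Sec.~\ref{secE} remain valid while $a\ge0.95$. Indeed $\omega^2>1/3$ for $k\ge1$, and the modes $k<1$ are controlled directly by Gronwall's inequality for Eq.~\eqref{mode}.

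By Eq.~\eqref{volterra}, on any fixed finite interval the solution exists for small $\epsilon$, and $b'$ converges uniformly to its test field value as $\epsilon\to0$. In particular $\dot b<0$ through the bounce, until $a$ returns to $2$. At that time $r\le C\langle k\rangle^{-3}$. Here and below, $C$ is independent of $\epsilon$ and of time.

For $a\ge2$ we have $0<s_d\le s$ and $a\,ds_d/da=-\nu s_d$, with $0<\nu\le4$. Hence ${\cal E}\ge0$, and
\begin{equation}
\dot b=-\frac1{a^6}-\frac\epsilon{3a^4}\left(2{\cal E}+\frac\nu4s_dS\right).
\end{equation}
As long as $b$ decreases, $f$ is the product of $\sin2b$, $\omega^{-3}$ and a fixed polynomial in $a^{-3}$. For $k\ge1$ its total variation is therefore at most $C/k^3$, and Eq.~\eqref{var} gives $r\le C/k^3$. For $k\le1$, the monotonicity of $\omega$ gives $e^{2r}\le C/\omega$.

The derivation of Eq.~\eqref{nec0} now yields $2{\cal E}+s_dS\ge-C/a^2$. Since ${\cal E}\ge0$ and $\nu\le4$, it follows that
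\begin{equation}
\dot b\le-\frac{1-C\epsilon}{a^6}.
\end{equation}
For $C\epsilon<1$ we can argue as in the hybrid case. The solution is global, it expands without bound, and ${\cal E}\to{\cal E}_\infty(\epsilon)$.

After the scale factor has reached a value $a\ge2$, each $r$ changes by at most $\frac14\ln[1+s(a)/k^2]$, uniformly in $\epsilon$. Together with the convergence on finite intervals, this shows that $n_\infty$ is continuous at $\epsilon=0$. By dominated convergence, so is ${\cal E}_\infty(\epsilon)$.

Using Eq.~\eqref{dtest}, we conclude that \emph{for all sufficiently small $\epsilon>0$ the self-consistent solution with the dressed metric mass bounces once and becomes radiation dominated, with ${\cal E}_\infty>0.01$.}

This argument does not reach the physical coupling, and Eq.~\eqref{dtest} indicates why. For $\epsilon=118$ the test field radiation obeys $a^4\rho_p>1.29\rho_c$, which exceeds the entire energy density at the bounce.\footnote{Reference~\cite{GRV} estimates $a^4\rho_p\simeq4.5\times10^{-3}k_B^4$ and quotes this as $0.012m_{\rm Pl}^4$. With its value $k_B\simeq3.21m_{\rm Pl}$, the first expression equals $0.48m_{\rm Pl}^4$. This is the number to compare with our lower bound of about $0.53m_{\rm Pl}^4$.} By comparison, Eq.~\eqref{upper} shows that the hybrid yield is always smaller than the test field yield of the dressed metric approach, by a factor of more than $2.5$.

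\section{Conclusions}
\label{sec5}

We have analyzed GPP in LQC as a closed Hamiltonian system, in which the particles act back on the geometry before, during and after the bounce. In the hybrid approach the solution is unique and nonsingular at every coupling. At the standard critical density, and for up to three fields, it bounces once and is radiation dominated within $3.3$ $e$-folds. The radiation era of Ref.~\cite{GRV} is thereby established without a test field assumption, momentum cutoffs or an approximate mode equation. The loss of the test field approximation does not signal a breakdown of the mean-field evolution. The kinetic era is simply replaced by a radiation era.

These statements are proved for the model of Sec.~\ref{sec3}, which uses the effective LQC geometry, the mean-field approximation and instantaneous normal ordering. The test field theory does not fix the mass term away from the unperturbed trajectory, and Eqs.~\eqref{s} and \eqref{sd} are choices in this respect. We have not included the inflaton potential or the scalar metric perturbations.

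With the dressed metric mass our proof covers only weak coupling. Whether that approach has a self-consistent bouncing solution at $\rho_c=0.41m_{\rm Pl}^4$ remains open.

\end{document}
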